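\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\Mr}{\M^{r}}
\newcommand{\Mrt}{\M^{rt}}
\newcommand{\Mrst}{\M^{rst}}
\newcommand{\Melt}{\M^{elt}}
\newcommand{\LC}{\mathcal L^{C}}
\newcommand{\LCD}{\mathcal L^{CD}}
\newcommand{\hD}{\widehat D}
\newcommand{\imp}{\Rightarrow}
\renewcommand{\phi}{\varphi}

\title{Common and Distributed Knowledge\\ with Infinitely Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

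\begin{document}
\maketitle

\begin{abstract}
Halpern and Shore axiomatized the logics of knowledge and common knowledge with infinitely many agents, and decided them in exponential time given oracles for certain questions about sets of agents. We extend their completeness and decidability theorems to the language with distributed knowledge, for arbitrary families of groups. Satisfiability of a formula of length $n$ takes time $2^{O(n)}$ for K and T, $2^{O(n\log n)}$ for S4, and $2^{2^{O(n)}}$ for S5 and KD45, and each bound is optimal. Thus, with distributed knowledge, infinitely many agents are provably harder to reason about than any fixed finite number. For the original language, we replace oracle queries of exponential size by queries of linear size that are equivalent to satisfiability. This answers the question of Halpern and Shore about tight bounds.
\end{abstract}

\section{Introduction}

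When the population of a network or a market has no known bound, it is natural to reason about the knowledge of infinite groups of agents. Halpern and Shore \cite{HS} developed such a theory for the operators $K_i$ (agent $i$ knows), $E_G$ (everyone in $G$ knows), and $C_G$ (it is common knowledge in $G$). They gave complete axiomatizations for the classes of structures corresponding to K, T, S4, S5, and KD45. They also decided satisfiability in time $2^{O(n)}$, where $n$ is the length of the formula and the size of a group does not count towards it. Their algorithms use oracles for the cardinalities of certain set differences. We solve two problems that they left open.

\begin{itemize}
\item The first is to add the remaining standard operator, distributed knowledge $D_G$. We show that the usual axioms, together with one scheme relating $E_G$ to $D_G$, are complete for all five classes. No closure assumption on the family of groups is needed. The complexity, however, now depends on introspection. It stays at $2^{\Theta(n)}$ for K and T, becomes $2^{\Theta(n\log n)}$ for S4, and becomes $2^{2^{\Theta(n)}}$ for S5 and KD45. The last two lower bounds hold without common knowledge and with oracles that are easy to compute. For any fixed finite set of agents, time $2^{O(n)}$ suffices in all five cases.

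\item The second is to find tight bounds when oracle queries are charged their true cost. For S4, S5, and KD45, the upper bounds of \cite{HS} involve queries of size $2^{O(n^2)}$, while the lower bounds involve queries of size $O(n)$. For each of these logics we identify questions of size $O(n)$ that are both necessary and sufficient. For S5 and KD45 they are special cases of the original questions. For S4 they are of a new kind, and we show that the original kind cannot be kept short.
\end{itemize}

Distributed knowledge of finite groups is well understood \cite{FHV,HM,FHMV}. We use the standard method of unravelling into trees, in a form close to that of W\'ang and {\AA}gotnes \cite{WA}. Humml and Schr\"oder \cite{HuS} prove EXPTIME-completeness for common knowledge of groups described by formulas, and list distributed knowledge as future work. B\'ilkov\'a, Christoff, and Roy \cite{BCR} axiomatize group knowledge for names whose members vary from state to state, in a language without $K_i$. Distributed information in infinite groups is studied semantically in \cite{Val}. The nearest relative of our doubly exponential lower bound is the theorem of Glimm and Kazakov \cite{GK} that role conjunction makes the description logic $\mathcal{SHI}$ 2EXPTIME-complete. The idea of linking the tape cells of successive configurations by exponentially many transitive relations comes from that work.

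Section~\ref{syntax} gives the definitions and axioms. Section~\ref{results} states the results, and Section~\ref{proofs} proves them.

\section{Syntax and Semantics}\label{syntax}

\paragraph{Syntax:}
Let $\A$ be any set of agents and $\G$ any family of nonempty subsets of $\A$. A \emph{group} is a member of $\G$ or a singleton. The language $\LCD$ is built from infinitely many primitive propositions using $\neg$, $\wedge$, the operators $E_G$ and $D_G$ for groups $G$, and $C_G$ for $G\in\G$. We regard $K_i$, $E_{\{i\}}$, and $D_{\{i\}}$ as the same operator, and write $\hD_G$ for $\neg D_G\neg$. The language $\LC$ of \cite{HS} is the fragment in which $D_G$ occurs only for singletons. As in \cite{HS}, $C_G$ contributes 3 to the length $|\phi|$, and every other operator or proposition contributes 1.

\paragraph{Semantics:}
A structure consists of a set of states, a valuation, and a binary relation $\K_i$ for each $i\in\A$. The formulas $E_G\psi$, $D_G\psi$, and $C_G\psi$ hold at $s$ if $\psi$ holds at all successors of $s$ under, respectively, $\bigcup_{i\in G}\K_i$, $\bigcap_{i\in G}\K_i$, and the transitive closure of $\bigcup_{i\in G}\K_i$.

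We consider the class $\M$ of all structures, and the classes $\Mr$, $\Mrt$, $\Mrst$, $\Melt$ in which each $\K_i$ is, respectively, reflexive; reflexive and transitive; an equivalence relation; Euclidean, serial, and transitive. The \emph{closure properties} of a class are its defining properties other than seriality. They are preserved by intersections and inverse images. If $\K_i$ is transitive and Euclidean, then $(s,t)\in\K_i$ implies $\K_i(s)=\K_i(t)$.

\paragraph{Trees:}
In a \emph{labelled tree} $\T$, each edge goes from a parent to a child and is labelled by a nonempty set of agents, and each node $u$ carries a set $\Gamma_u$ of formulas. An \emph{$X$-edge} is an edge whose label includes $X$. The \emph{$X$-components} are the connected components left after deleting all other edges. We write $i$ for $\{i\}$ in these terms.

Given a class, let $\K_X^\T$ be the least relation that contains the $X$-edges and has the closure properties. Explicitly, $(u,v)\in\K^\T_X$ iff
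\begin{center}
\begin{tabular}{ll}
$\M$: & $(u,v)$ is an $X$-edge;\\
$\Mr$: & $u=v$ or $(u,v)$ is an $X$-edge;\\
$\Mrt$: & a possibly empty downward path of $X$-edges leads from $u$ to $v$;\\
$\Mrst$: & $u$ and $v$ lie in the same $X$-component;\\
$\Melt$: & $u$ and $v$ lie in the same $X$-component, and an $X$-edge enters $v$.
\end{tabular}
\end{center}
Since paths in a tree are unique, $\K^\T_X=\bigcap_{i\in X}\K^\T_i$. By minimality, a map that sends the edges of an $X$-component into a relation with the closure properties sends all pairs of $\K^\T_X$ in that component into the relation. We call this fact \emph{folding}.

An \emph{$i$-clash} is a pair $(u,v)\in\K_i^\T$ such that $E_H\psi\in\Gamma_u$ and $\neg\psi\in\Gamma_v$ for some $\psi$ and some group $H$ containing $i$.

\paragraph{Axioms:}
The system for each class contains propositional logic, modus ponens, the distribution axiom and generalization rule for every $E_G$ and $D_G$, and the following.
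\begin{description}
\item[E1.] $E_G\psi\imp K_i\psi$, if $i\in G$.
\item[D1.] $D_H\psi\imp D_G\psi$, if $H\subseteq G$.
\item[C1.] $C_G\psi\imp E_G(\psi\wedge C_G\psi)$.
\item[RC1.] From $\theta\imp E_G(\psi\wedge\theta)$ infer $\theta\imp C_G\psi$.
\end{description}
We add $D_G\psi\imp\psi$ for the reflexive classes, $D_G\psi\imp D_GD_G\psi$ for the transitive classes, $\neg D_G\psi\imp D_G\neg D_G\psi$ for $\Mrst$ and $\Melt$, and $\neg K_i\mathit{false}$ for $\Melt$.

There is one further scheme. A \emph{pattern} is a finite labelled tree whose labels are groups, whose sets $\Gamma_u$ are finite, and in which one edge is marked. Define
\[
\chi_u=\bigwedge\Gamma_u\wedge\bigwedge_{v\text{ a child of }u}\neg\Box_v\neg\chi_v .
\]
Here, if $(u,v)$ has label $X$, then $\Box_v$ is $E_X$ when the edge is marked and $D_X$ otherwise.
\begin{description}
\item[Cov.] $\neg\chi_{\rm root}$, if the marked edge has label $G$ and the pattern has an $i$-clash for every $i\in G$.
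\end{description}
Patterns with one edge give the axioms E2, E4, and E6 of \cite{HS} in the appropriate classes. A pattern with three edges gives, for $\Mrst$,
\[
\hD_{G_1}E_{H_1}p\wedge\hD_{G_2}E_{H_2}p\imp E_Gp,
\qquad\text{if } G\subseteq(G_1\cap H_1)\cup(G_2\cap H_2).
\]
In general, the side condition says that $G$ is covered by finitely many intersections of groups. By distributivity, this is a finite conjunction of conditions $G\subseteq H_1\cup\dots\cup H_k$. So Cov is decidable whenever E2 is.

\section{The Main Results}\label{results}

\begin{theorem}\label{complete}
For all $\A$ and $\G$, and for each of the five classes, the corresponding system is sound and complete for $\LCD$.
\end{theorem}

To state the complexity results we recall the oracles of \cite{HS}. An \emph{$m$-description} is an expression $G-(X_1\cup\dots\cup X_k)$, where $G$ is a group and each $X_l$ is either a group or an $m$-description of a set with at most $m$ members. Its length is the number of occurrences of groups in it. Given an $m$-description of $X$, the oracle $O_m$ returns $\min(|X|,m+1)$. The oracle $O'$ says whether given groups $G_1,\dots,G_k$ have a common member. We also use a weak oracle $O''$, which says whether two groups meet and whether a group is a singleton. When queries have unit cost, descriptions may share subexpressions.

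We use two results of \cite{HS}, numbered as in the arXiv version.
\begin{description}
\item[HS1] (Theorem 3.4). Satisfiability of a formula of $\LC$ of length $n$ is decidable in time $2^{cn}$, with $c$ independent of $\A$, given unit-cost access to $O_0$ for $\M$ and $\Mr$, to $O_1$ for $\Mrt$, to $O_n$ for $\Mrst$, and to $O_n$ and $O'$ for $\Melt$. If $\G$ has a member of size at least 2, then for some $d>0$ every algorithm needs time $2^{dn}$ on infinitely many formulas.
\item[HS2] (Proposition 3.3). The questions answered by these oracles reduce to satisfiability for $\LC$ in the corresponding classes. In particular, whether $|G_0-(G_1\cup\dots\cup G_k)|>m$ reduces to one formula of length $O(k+m)$ in $\Mrst$ and $\Melt$, and a query to $O'$ reduces to one formula of length $O(k)$ in $\Melt$.
\end{description}

\begin{theorem}\label{upper}
There is a constant $c$, independent of $\A$ and $\G$, such that satisfiability of a formula of $\LCD$ of length $n$ is decidable deterministically as follows, with queries at unit cost.
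\begin{center}
\begin{tabular}{lll}
class & oracles & time\\ \hline
$\M$, $\Mr$ & $O_0$, $O''$ & $2^{cn}$\\
$\Mrt$ & $O_1$, $O'$ & $2^{cn\log n}$\\
$\Mrst$, $\Melt$ & $O_n$, $O'$ & $2^{2^{cn}}$
\end{tabular}
\end{center}
For a fixed finite $\A$, time $2^{O(n)}$ suffices in all five classes.
\end{theorem}

\begin{theorem}\label{lower}
There are $\A_0$ and $\G_0$, with all the oracles computable in polynomial time, and a constant $d>0$, such that every satisfiability algorithm needs, on infinitely many formulas, time $2^{dn}$ for $\M$ and $\Mr$, time $2^{dn\log n}$ for $\Mrt$, and time $2^{2^{dn}}$ for $\Mrst$ and $\Melt$. In the last three classes this holds for formulas without $C_G$, and in the last two the problem is 2EXPTIME-complete.
\end{theorem}

The oracles in Theorem~\ref{upper} cannot be dispensed with.

\begin{proposition}\label{necessary}
In each class, the questions answered by the oracles listed in Theorem~\ref{upper} reduce to satisfiability for $\LCD$.
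\end{proposition}

\begin{proof}
For the oracles $O_m$ this is HS2. In $\M$ and $\Mr$, the formula $E_Hp\wedge\neg D_Gp$ is satisfiable iff $G\cap H=\emptyset$, and $D_Gp\wedge\neg E_Gp$ is satisfiable iff $|G|>1$. Structures with two states show this. In the transitive classes, consider $E_{G_1}p\wedge\neg D_{G_2}\cdots D_{G_k}p$. It is unsatisfiable if the groups have a common member. Otherwise it holds at the start of a path with labels $G_2,\dots,G_k$, with the relations $\K^\T_i$ of $\Mrst$ and with $p$ false only at the end.
\end{proof}

Finally, we return to $\LC$ and the cost of queries. Call two problems \emph{equivalent} if each can be solved, on inputs of size $n$, in time $2^{O(n)}$ using instances of the other of size $O(n)$. Consider the following questions about groups.
\begin{description}
\item[Card.] Does $G_0-(G_1\cup\dots\cup G_k)$ have at most $m$ members? (Size $k+m$.)
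\item[Sep.] Does this set have at most $m$ members, every two of which are separated by one of $H_1,\dots,H_l$? (Size $k+l+m$.)
\item[Int.] Is $G_1\cap\dots\cap G_k$ empty? (Size $k$.)
\end{description}

\begin{theorem}\label{tight}
For all $\A$ and $\G$, satisfiability for $\LC$ is equivalent to Sep in $\Mrt$, to Card in $\Mrst$, and to Card together with Int in $\Melt$.
\end{theorem}

To compare this with \cite[Section 4.5]{HS}, let $f(m,k)$ be the cost of a query to $O_m$ of length at most $k$. For $\Mrst$, the bounds given there are $2^{cn}f(n,2^{cn^2})$ from above and $\max(2^{dn},f(dn,dn))$ from below. Our algorithm takes time $2^{cn}f(4n,n)$. The same improvement holds for $\Melt$, where both bounds also include the cost of $O'$.

\section{Proving the Main Results}\label{proofs}

\subsection{Tableaux}

Fix a class and a formula $\phi$ of length $n$, which we may assume contains a modal operator. Let $\J$ be the set of groups occurring in $\phi$. The \emph{type} of an agent is $\tau(i)=\{G\in\J:i\in G\}$, and $A_S$ is the set of agents of type $S$. Let $\Sigma$ consist of the subformulas of $\phi$, together with $\psi\wedge C_G\psi$ and $E_G(\psi\wedge C_G\psi)$ for each subformula $C_G\psi$. Then $|\J|,|\Sigma|\le n$.

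A \emph{Hintikka set} is a subset of $\Sigma$ that respects $\neg$ and $\wedge$, and that contains $C_G\psi\in\Sigma$ iff it contains $E_G(\psi\wedge C_G\psi)$. A \emph{tableau} is a labelled tree in which every $\Gamma_u\cap\Sigma$ is a Hintikka set and the following conditions hold.
\begin{description}
\item[T1.] If $E_H\psi\in\Gamma_u\cap\Sigma$, $i\in H$, and $(u,v)\in\K^\T_i$, then $\psi\in\Gamma_v$.
\item[T2.] If $D_H\psi\in\Gamma_u\cap\Sigma$ and $(u,v)\in\K^\T_H$, then $\psi\in\Gamma_v$.
\item[T3.] Every \emph{demand} of a node $u$, that is, every formula $E_G\psi$, $D_G\psi$, or $C_G\psi$ in $\Sigma-\Gamma_u$, is \emph{met}. This means that some $v$ with $\psi\notin\Gamma_v$ is reached from $u$ by, respectively, an edge whose label meets $G$, a $G$-edge, or a nonempty downward path whose labels all meet $G$.
\item[T4.] In the case of $\Melt$, every node is an endpoint of an $i$-edge for every $i$.
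\end{description}

\begin{lemma}\label{truth}
If $\phi\in\Gamma_u$ for a node $u$ of a tableau, then $\phi$ is satisfiable in the class.
\end{lemma}

\begin{proof}
Give the tree the relations $\K_i^\T$, and let $p$ be true at $u$ iff $p\in\Gamma_u$. This structure is in the class, with seriality supplied by T4. By induction, a subformula of $\phi$ is true at $u$ iff it is in $\Gamma_u$. For a modal formula outside $\Gamma_u$, use T3. For $E_H\psi\in\Gamma_u$, use T1. For $D_H\psi\in\Gamma_u$, use T2 and $\K^\T_H=\bigcap_{i\in H}\K_i^\T$. For $C_G\psi\in\Gamma_u$, T1 applied to $E_G(\psi\wedge C_G\psi)$ carries $\psi$ and $C_G\psi$ along every path in $\bigcup_{i\in G}\K^\T_i$.
\end{proof}

We shall also need a finite version of the usual canonical relations. For a set $I$ of agents, let $\Sigma_I=\Sigma\cup\{K_i\psi:i\in I,\ \psi\in\Sigma\}$. A set $s\subseteq\Sigma_I$ is \emph{coherent} if $s\cap\Sigma$ is a Hintikka set; $E_H\psi\in s\cap\Sigma$ implies $K_i\psi\in s$ for $i\in H\cap I$; and, in the reflexive classes, $D_H\psi\in s$ implies $\psi\in s$. Write $s\rhd_Ht$ if, for all $D_H\psi\in\Sigma_I$,
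\begin{itemize}
\item $D_H\psi\in s$ implies $\psi\in t$;
\item in the transitive classes, $D_H\psi\in s$ implies $D_H\psi\in t$;
\item in $\Mrst$ and $\Melt$, $D_H\psi\in t$ implies $D_H\psi\in s$.
\end{itemize}
It is immediate that $\rhd_H$ has the closure properties on coherent sets.

\subsection{Completeness}

Only Cov needs comment for soundness. If $\chi_{\rm root}$ holds at a state, we can map the nodes of the pattern to states satisfying their formulas so that, for some $i\in G$, all $i$-edges go into $\K_i$. By folding, this contradicts the existence of an $i$-clash.

For completeness, suppose $\phi$ is consistent, and let $W$ be the set of maximal consistent sets. Write $wR_Gw'$ if $D_G\psi\in w$ always implies $\psi\in w'$, and define $R^E_G$ similarly from $E_G$. We use the standard facts about these relations. A formula $\hD_G\psi$ is in $w$ iff $\psi$ is in some $R_G$-successor of $w$, and likewise for $E_G$. Each $R_G$ has the closure properties, $R_G\subseteq R_H$ if $H\subseteq G$, and each $R_i$ is serial in the case of $\Melt$. Also, C1 and RC1 prove the converse of C1.

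Call an agent \emph{rare} if only finitely many agents have its type, and \emph{generic} otherwise. The set $I$ of rare agents is finite. Each $w\cap\Sigma_I$ is coherent. We apply $\rhd_j$ to members of $W$ by restricting them to $\Sigma_I$, so that $R_j\subseteq\rhd_j$.

Let $U(w)$ be the tree of all sequences $w_0,G_1,w_1,\dots,G_m,w_m$ with $w_0=w$, $G_l\in\J$, and $w_{l-1}R_{G_l}w_l$. Such a node carries $w_m$ and is entered by an edge labelled $G_m$. By folding and E1, $U(w)$ has no clashes.

A \emph{link} $(u,j,w')$ attaches $U(w')$ below a node $u$ of $U(w)$ by an edge labelled $\{j\}$. For rare $j$, the link is \emph{safe} if $\Gamma_u\rhd_jw'$. For generic $j$, it is \emph{safe} if the combined tree has no $j$-clash arising from a formula $E_H\psi\in\Sigma$. In the generic case, safety depends on $j$ only through its type.

\begin{lemma}\label{link}
If $G\in\J$ and $\Gamma_uR^E_Gw'$, then $(u,j,w')$ is safe for some $j\in G$.
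\end{lemma}

\begin{proof}
Suppose not. Attach $U(w')$ below $u$ by a marked edge labelled $G$. This tree has a $j$-clash for every $j\in G$. (For rare $j$ we have $(\Gamma_u,w')\notin R_j$, so the marked edge itself is a clash.) Finitely many clashes suffice, one for each rare agent and one for each generic type. Keep the marked edge, the nodes of these clashes, their ancestors, and only the clashing formulas. This gives a pattern for which $\neg\chi_{\rm root}$ is an instance of Cov. But induction from the leaves shows that each $\chi_v$ belongs to the maximal consistent set originally at $v$, a contradiction.
\end{proof}

The main difficulty is to meet demands $C_G\psi$, since safety depends on arbitrarily deep parts of the trees. We overcome it by monotonicity and compactness. The \emph{profile} of $w$ is the finite set of pairs
\[
(\text{the set of labels on the path from the root to }u,\ \ \Gamma_u\cap\Sigma_I),\qquad u\in U(w).
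\]
Write $w\preceq v$ if the profile of $w$ is included in that of $v$. Only the root has an empty set of labels, so $w\preceq v$ implies $w\cap\Sigma_I=v\cap\Sigma_I$. Write $w\to_Gw'$ if a link from the root of $U(w)$ to $w'$ is safe for some agent in $G$.

\begin{lemma}\label{mono}
If $v\to_Gv'$, $w\preceq v$, and $w'\preceq v'$, then $w\to_Gw'$.
\end{lemma}

\begin{proof}
Use the same agent $j$. The case of rare $j$ is clear. Suppose $j$ is generic and $(x,y)$ is a clash in the linked trees $U(w)$ and $U(w')$. Neither tree has a clash on its own. So either $x$ and $y$ are in different trees, or the class is $\Melt$ and $y$ is the lower root. In these situations, the explicit description of $\K_j^\T$ shows that membership of $(x,y)$ depends only on which tree each node is in and on the sets of labels leading to the nodes from their roots. Hence nodes of $U(v)$ and $U(v')$ with the same profile entries also form a clash, contrary to safety.
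\end{proof}

\begin{lemma}\label{chain}
If $C_G\psi\in\Sigma-w$, there is a chain $w\to_Gw_1\to_G\dots\to_Gw_m$ with $m\ge1$ and $\psi\notin w_m$.
\end{lemma}

\begin{proof}
For each $z\in W$ there is a formula $\delta_z\in z$ such that $\delta_z\in v$ implies $z\preceq v$. Indeed, for each entry in the profile of $z$, choose a node realizing it and take the conjunct $\hD_{G_1}\cdots\hD_{G_l}\sigma$. Here $G_1,\dots,G_l$ are the labels leading to the node, and $\sigma$ specifies which members of $\Sigma_I$ it carries. The set $\{\neg\delta_z:z\in W\}$ is inconsistent. So there is a finite $F\subseteq W$ such that every member of $W$ contains $\delta_z$ for some $z\in F$.

Let $Z$ be the set of points reachable from $w$ in one or more $\to_G$ steps, and suppose they all contain $\psi$. Put $\theta=\delta_w\vee\bigvee_{z\in F\cap Z}\delta_z$. Suppose $\theta\in v$ and $vR^E_Gv'$. Then $z\preceq v$ for some $z\in Z\cup\{w\}$, and $v\to_Gv'$ by Lemma~\ref{link}. Choose $z'\in F$ with $\delta_{z'}\in v'$. Lemma~\ref{mono} gives $z\to_Gz'$, so $z'\in Z$. Therefore $\theta\in v'$, and also $\psi\in v'$ because $z'\preceq v'$.

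Thus $\theta\imp E_G(\psi\wedge\theta)$ lies in every member of $W$ and is provable. By RC1, $C_G\psi\in w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
A \emph{block} for $w$ is a countable subtree of $U(w)$ that contains the root and meets all demands $D_G\psi$ of its nodes. Blocks clearly exist. Start with a block for some $w$ containing $\phi$, and extend every block, working downwards, as follows.
\begin{enumerate}
\item For each demand $E_G\psi$ of a node $u$, choose $w'$ with $\Gamma_uR^E_Gw'$ and $\psi\notin w'$. Attach a block for $w'$ by a safe link from Lemma~\ref{link}.
\item For each demand $C_G\psi$ of the root, attach a chain of blocks, linked root to root, as in Lemma~\ref{chain}.
\end{enumerate}
Only countably many of these links leave a block, including any that continues a chain begun higher up. So we can make their generic agents distinct from one another and from the agent on the link entering the block. In the case of $\Melt$ we then take a further step.
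\begin{enumerate}
\item[3.] For each node $u$ of the block and each $j$ such that $u$ is not yet on a $j$-edge, choose $w'$ with $\Gamma_uR_jw'$. Attach a block for $w'$ by a link labelled $\{j\}$.
\end{enumerate}

The resulting tree satisfies T4. It also satisfies T3: if $C_G\psi$ is a demand of a node that is not a root, then so is $E_G(\psi\wedge C_G\psi)$, and step 1 leads to a root lacking $\psi$ or $C_G\psi$.

For rare $j$, all $j$-edges lie in $\rhd_j$, so T1 follows by folding and coherence. Now let $j$ be generic. A $j$-component contains at most one link. Otherwise it would contain two links touching the same block and joined within it by $j$-edges, which is excluded by our choice of agents and the condition in step 3. If the component contains a link from step 1 or 2, then T1 holds in it by safety. Otherwise all its edges lie in $R_j$, and T1 follows by folding and E1.

Finally, T2 for singletons is part of T1. For any other $H$, all $H$-edges lie within blocks, hence in $R_H$, and folding applies. By Lemma~\ref{truth}, $\phi$ is satisfiable.
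\end{proof}

\subsection{Reducing to finitely many agents}

For $\B\subseteq\A$, we say that $\phi$ is \emph{satisfiable over $\B$} if it is satisfiable when the agents are those of $\B$ and each group $G$ is read as $G\cap\B$. Given $N\ge2$, call a type \emph{large} if at least $N$ members of $\B$ have it. The set $\B$ is \emph{$N$-adequate} if
\begin{description}
\item[A1.] for every $i\in\A$ there is $j\in\B$ with $\tau(i)\subseteq\tau(j)$;
\item[A2.] for every $G\in\J$ and $i\in G-\B$ there is a large type $S$ with $G\in S\subseteq\tau(i)$.
\end{description}
By A2, for $G,H\in\J$, we have $H\cap\B\subseteq G$ iff $H\subseteq G$, and $|H\cap\B|=1$ iff $|H|=1$.

We shall build tableaux from a structure $M$ by giving each node a state, and taking $\Gamma_u$ to be the set of members of $\Sigma$ true there. To secure T3 we use ranks. The \emph{$E_G\psi$-rank} of a state is 0 if $\psi$ is false there and $\infty$ otherwise. Its \emph{$C_G\psi$-rank} is its distance along $\bigcup_{i\in G}\K_i$ to a state falsifying $\psi$. If one of these formulas is false at $s$, a \emph{best witness} for it is a pair $(i,t)$ with $i\in G$, $t\in\K_i(s)$, and $t$ of least rank. That rank is finite. Suppose every such demand gets a child whose state comes from a best witness, by an edge whose label meets $G$. Then all these demands are met, by induction on the rank.

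\begin{proposition}\label{adequate}
Let $\B$ be $2$-adequate in the case of $\Mrt$, and $(n+1)$-adequate in the cases of $\Mrst$ and $\Melt$. Then $\phi$ is satisfiable iff it is satisfiable over $\B$.
\end{proposition}

\begin{proof}
Given a structure over $\B$, let each $i\notin\B$ copy the relation of an agent $j$ supplied by A1. This does not change the set of relations belonging to any $G\in\J$, so it preserves the truth of $\phi$.

Conversely, let $\phi$ hold at a state of $M$. We build a tableau over $\B$ whose root has that state. A demand $D_G\psi$ at a state $s$ gets a child with a state $t\in\bigcap_{i\in G}\K_i(s)$ falsifying $\psi$, by an edge labelled $G\cap\B$. Every other edge will have a label $\{j\}$ and will map into $\K_i$ for some $i$ with $\tau(j)\subseteq\tau(i)$. By the consequences of A2 noted above, every $(H\cap\B)$-edge, for $H\in\J$, then maps into $\bigcap_{i\in H}\K_i$. So T2 holds by folding. It remains to choose the other edges.

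\emph{The case of $\Mrt$.} Let $(i,t)$ be a best witness for a demand with group $G$. Create a child with state $t$ and label $\{j\}$, chosen as follows. If there is a large $S$ with $G\in S\subseteq\tau(i)$, let $j\in\B$ have type $S$ and differ from the agent on the nearest singleton-labelled edge above. Otherwise $i\in\B$ by A2, the type of $i$ is not large, and we take $j=i$.

Consider a downward path of $j$-edges. If $\tau(j)$ is not large, or the path has no singleton label, then all its edges map into $\K_j$. Otherwise it has exactly one singleton label, arising from some $i$ with $\tau(j)\subseteq\tau(i)$, and all its edges map into $\K_i$. In either case T1 follows.

\emph{The cases of $\Mrst$ and $\Melt$.} An \emph{assignment} is a map $f:\B\to\A$ such that $\tau(j)\subseteq\tau(f(j))$ for all $j$, and $f(j)=j$ unless $\tau(j)$ is large. It is \emph{good at $s$} if the following holds for every large $S$ and every $E$- or $C$-formula $\beta\in\Sigma$: the least $\beta$-rank in $\bigcup_{i\in\bigcap S}\K_i(s)$ is attained in $\K_{f(j)}(s)$ for some $j$ of type $S$. We need two observations.
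\begin{enumerate}
\item[(i)] Goodness uses at most $n$ agents of each large type. So for any assignment $f$, any $j$, and any state $t$, some assignment good at $t$ agrees with $f$ at $j$.
\item[(ii)] If $f$ is good at $s$ and $t\in\bigcap_{i\in G}\K_i(s)$, where $G\in\J$, then some assignment good at $t$ agrees with $f$ on $G\cap\B$. Indeed, if $G\in S$, then $\K_i(s)=\K_i(t)$ for all $i\in\bigcap S$, so only types omitting $G$ need new values.
\end{enumerate}
Give each node an assignment $f$ that is good at its state $s$, using (ii) along the edges for $D$-demands. For any other demand, with group $G$, there is a best witness of the form $(f(j),t)$ with $j\in G\cap\B$. To see this, take a best witness $(i,t')$. By A2, either $i\in\B$ and $f(i)=i$, or there is a large $S$ with $G\in S\subseteq\tau(i)$. In the latter case apply goodness, noting that $i\in\bigcap S\subseteq G$. Create a child with state $t$ and label $\{j\}$, preserving $f(j)$ by (i). For T4, create in the same way a child for every $j\in\B$, with any state in $\K_{f(j)}(s)$.

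On each $j$-component the value $i=f(j)$ is constant, and all edges map into $\K_i$. Since $\tau(j)\subseteq\tau(i)$, folding gives T1.
\end{proof}

The next lemma uses the idea, from \cite{HS}, of repeatedly removing small sets of agents from a group.

\begin{lemma}\label{compute}
Using $O_{N-1}$ and $O'$, we can find in time $N2^{O(n)}$ the number of agents of each type in an $N$-adequate set $\B$ with $|\B|\le N2^n$.
\end{lemma}

\begin{proof}
Call $S\subseteq\J$ \emph{exposed by} $G\in S$ if $|A_T|<N$ whenever $G\in T\subsetneq S$. In that case all these $T$ are also exposed by $G$, and
\[
A_S=G-\Bigl(\bigcup(\J-S)\cup\bigcup_{G\in T\subsetneq S}A_T\Bigr)
\]
inductively gives an $(N-1)$-description. If $S$ is not exposed by $G$, a minimal offending $T$ is exposed by $G$. So, treating the sets $S$ in order of size, we can identify the exposed ones and find $\min(|A_S|,N)$ for each. Put that many members of $A_S$ into $\B$.

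For A2, let $i\in G-\B$. If $|A_T|<N$ for all $T$ with $G\in T\subseteq\tau(i)$, then we would have put $i$ into $\B$. So there is a minimal such $T$ with $|A_T|\ge N$, and it is exposed and hence large. For A1, use $O'$ to find the maximal $S$ with $\bigcap S\ne\emptyset$. For these, $A_S=\bigcap S$, and we add one member if none is present.
\end{proof}

\subsection{The upper bounds}

We use elimination in the style of Pratt \cite{Pr}. Take a finite graph whose vertices carry Hintikka sets and whose edges are labelled by sets of agents. A set $Y$ of vertices is \emph{closed} if all demands of its members are met within $Y$ and, for $\Melt$, each member has an $i$-edge into $Y$ for every $i$. The largest closed set can be found in time polynomial in the size of the graph, by repeatedly deleting offending vertices.

In each case below we give a graph such that (a) its unravellings into trees satisfy T1 and T2, and (b) a model of $\phi$ yields a closed set with a vertex containing $\phi$. By Lemma~\ref{truth}, $\phi$ is then satisfiable iff it occurs in the largest closed set. Labels are always members of $\J$ or singletons.

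\begin{proof}[Proof of Theorem~\ref{upper}]
\emph{The classes $\M$ and $\Mr$.} The vertices are the Hintikka sets. For $\Mr$ we keep only those that contain $\psi$ whenever they contain some $E_H\psi$ or $D_H\psi$. There is an edge labelled $X$ from $s$ to $t$ if $\psi\in t$ whenever $E_H\psi\in s$ with $H\cap X\ne\emptyset$, or $D_H\psi\in s$ with $H\subseteq X$. Both (a) and (b) are immediate.

For $X\in\J$, the oracles decide whether the edge is present. For singleton labels, elimination only needs to know whether one lies inside a given $G\in\J$. This is so iff $G$ is not covered by the groups $H$ such that, for some $\psi\notin t$, either $E_H\psi\in s$, or $|H|=1$ and $D_H\psi\in s$. That is a query to $O_0$. The time is $2^{O(n)}$.

\emph{A finite set $\B$ of agents, in any class.} The vertices are the coherent subsets of $\Sigma_\B$. There is an edge labelled $X$ from $s$ to $t$ if $s\rhd_Ht$ for all $H\subseteq X$ that are singletons or members of $\J$. Folding gives (a), and the sets realized in a model give (b). The time is $2^{O(n|\B|)}$. This proves the last sentence of the theorem. With Proposition~\ref{adequate} and Lemma~\ref{compute}, it also gives the bound for $\Mrst$ and $\Melt$.

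\emph{The class $\Mrt$.} By the same two results we may work over a set $\B$ of size $2^{O(n)}$. A vertex is a pair $(s,o)$. Here $s$ is a Hintikka set, and $o$ assigns a subset of $\B$ to each $E$- or $D$-formula $\beta\in\Sigma$. We require that $o(\beta)=\B$ for $\beta\in s$, and that $\psi\in s$ whenever $o(E_H\psi)$ meets $H$ or $o(D_H\psi)$ includes $H$. An edge labelled $X$ leads from $(s,o)$ to $(t,o')$ if $o'(\beta)=o(\beta)\cap X$ for all $\beta\notin t$. A vertex is \emph{initial} if $o(\beta)=\emptyset$ for $\beta\notin s$. We generate only the vertices reachable from initial ones.

Along a path from an initial vertex, $o(\beta)$ is the intersection of the labels since the last vertex containing $\beta$, or $\emptyset$ if there is none. The requirements on vertices therefore express T1 and T2, which gives (a). For (b), follow all paths in a model whose steps lie in $\bigcap_{i\in X}\K_i$ for their labels $X$. By reflexivity and transitivity these give paths in the graph, and their endpoints form a closed set.

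To count the vertices, read a path backwards and intersect its labels successively. The intersection shrinks at most once for each member of $\J$, and at most twice for singletons. So the resulting chain of sets is determined by a sequence of at most $n+2$ labels, at most two of them outside $\J$. There are $2^{O(n\log n)}|\B|^2$ such sequences. Each $o(\beta)$ is empty or in the chain, which leaves at most $(n+4)^n$ choices for $o$. Hence the graph has size $2^{O(n\log n)}$.
\end{proof}

\subsection{The lower bounds}

Let $\A_0=\N\cup\{*,\dagger_0,\dagger_1\}$. For $j\ge0$ and $b\in\{0,1\}$, let $B_{j,b}$ consist of the numbers whose $j$th binary digit is $b$, together with $*$, and also $\dagger_0$ if $j\ge1$. Let $\G_0$ consist of $\N$, the sets $B_{j,b}$, and all nonempty finite sets, given as lists. Apart from listed agents and the three special ones, a set described in a query is empty or is obtained by prescribing finitely many digits. So all queries can be answered in polynomial time.

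The bound for $\M$ and $\Mr$ is HS1. For the other classes, a \emph{machine} will mean an alternating machine with no input and a circular binary tape, initially filled with 1s, with the head at cell 0. The state and the scanned bit determine the bit written, the move, and two successor states. The first step changes no cell. Each state is universal, existential, or rejecting. An \emph{accepting set} is a set of configurations that contains the initial one, contains no rejecting one, and contains both successors of each universal member and some successor of each existential member.

Let $s(m)$ be $m\log m$ or $2^m$. By the time hierarchy theorem and \cite{CKS}, some language in alternating space $O(s(m))$ is not decidable in time $2^{s(m)}$. We write an input of length $m$ on the tape using $O(m)$ extra states, and replace acceptance by an infinite loop. This gives a machine with $O(m)$ states and $O(s(m))$ cells that has an accepting set iff the input is in the language. Theorem~\ref{lower} therefore follows from the next two propositions. For 2EXPTIME-completeness, use also Theorem~\ref{upper} and the equality of 2EXPTIME with alternating exponential space \cite{CKS}.

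We write $[\alpha=1]$ for $\alpha$ and $[\alpha=0]$ for $\neg\alpha$. Boolean circuits are turned into formulas of linear length by naming their gates with fresh propositions.

\begin{proposition}
From a machine with $O(k)$ states and $2^k$ cells we can compute in polynomial time a formula of length $O(k)$, without $C_G$, that is satisfiable in $\Mrst$ if there is an accepting set and unsatisfiable in $\Melt$ otherwise.
\end{proposition}

Since $\Mrst\subseteq\Melt$, this handles both classes.

\begin{proof}
A state will store two copies of the tape. Cell $x$ of copy $b$ is the truth value of $K_{2x+b}\,p$. The \emph{registers} are the propositions $h_1,\dots,h_k$ (the head position $h$, least significant digit first), $r$ and $w$ (the bits read and written), and $\pi$ (the current copy). We also use a proposition for each machine state, a next head position $h'$, level markers $\ell_0,\dots,\ell_k$, and propositions $e,v_0,v_1$. Let $\Theta$ be the conjunction of the following, for all $b,c\in\{0,1\}$, $1\le j\le k$, and machine states $q$.
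\begin{enumerate}
\item $[y=c]\imp K_{\dagger_0}[y=c]$, for each register $y$.
\item If $\ell_0$ holds, then $e$ holds and no rejecting state holds. If $\ell_0\wedge q\wedge[r=c]$ holds, then $w$ and a direction bit are as the machine prescribes. One circuit computes $h'$ from $h$ and the direction bit.
\item $\ell_{j-1}\wedge[(e\wedge[h_j=b])=c]\imp\hD_{B_{j,b}}(\ell_j\wedge[e=c])$.
\item $\ell_k\wedge v_b\imp\hD_{B_{0,b}}E_\N p$ and $\ell_k\wedge\neg v_b\imp\hD_{B_{0,b}}\neg p$.
\item $\ell_k\wedge\neg e\imp(v_0\Leftrightarrow v_1)$ and $\ell_k\wedge e\wedge[\pi=b]\imp(v_b\Leftrightarrow r)\wedge(v_{1-b}\Leftrightarrow w)$.
\item $\ell_0\wedge[\pi=1-b]\wedge[h'_j=c]\imp D_{B_{0,b}}([\pi=b]\imp[h_j=c])$.
\item $\ell_0\wedge[\pi=1-b]\wedge q\wedge[r=c]$ implies $\hD_{B_{0,b}}(\ell_0\wedge[\pi=b]\wedge q')$ for both successor states $q'$ if $q$ is universal, and for at least one if $q$ is existential.
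\end{enumerate}
With $q_0$ the initial state, our formula is
\[
\ell_0\wedge q_0\wedge\neg\pi\wedge\bigwedge_j\neg h_j\wedge E_\N p\wedge\Theta\wedge K_*\Theta .
\]

Suppose it holds at a state of a structure in $\Melt$. All the sets $B_{j,b}$ contain $*$, so $\Theta$ holds at every state reached from there by steps for the operators $D_{B_{j,b}}$. Let $s$ be such a state satisfying $\ell_0$, and let $x<2^k$. Clause 3 gives a path from $s$, following the digits of $x$, to a state $t$ satisfying $\ell_k$, at which $e$ holds iff $x=h$. Clause 1 preserves the registers along this path. The agents $2x$ and $2x+1$ belong to all its groups, so their knowledge is preserved too. By clause 4, $v_b$ holds at $t$ iff $K_{2x+b}\,p$ holds at $s$.

Clause 5 now says that at $s$, copy $1-\pi$ results from copy $\pi$ by changing cell $h$ from $r$ to $w$. The steps in clause 7 preserve copy $1-\pi$ and make it current, and clause 6 moves the head. Since $E_\N p$ initializes the tape, the configurations represented at these states $s$ form an accepting set.

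Conversely, unfold an accepting set into a tree of \emph{configuration nodes} satisfying $\ell_0$. Let $\pi$ be the parity of the depth, and label the edge into a node with $\pi=b$ by $B_{0,b}$. At each such node, set the state and registers correctly. Regard copy $\pi$ as its tape, and copy $1-\pi$ as the tape after its step.

Below each configuration node attach a full binary tree of depth $k$. Its edges into level $j$ are labelled $B_{j,0}$ and $B_{j,1}$. Its nodes at level $j$ satisfy $\ell_j$ and have the same registers as the configuration node, and $e$ is set according to clause 3. At the node with address $x$, let $v_b$ be cell $x$ of copy $b$, and attach for each $b$ a leaf by an edge labelled $B_{0,b}$. Make $p$ false at that leaf iff $v_b$ is false, and true at all other nodes. Use the relations $\K^\T_i$ of $\Mrst$.

Suppose two distinct leaves lie in the same $i$-component, where $i\in\N$. Every label on the path between them must agree with the digits of $i$. So the leaves have the same $b$ and the same address, and their configuration nodes are joined by edges labelled $B_{0,b}$. Such nodes consist of a parent and its children, which agree on copy $b$. The leaves therefore agree on $p$. It follows that $E_\N p$ holds at each leaf where $p$ does, which gives clause 4. Similarly $E_\N p$ holds at the root, where both copies consist of 1s.

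For clause 1, a $\dagger_0$-component is a leaf or one of the attached binary trees. For clause 6, the $B_{0,b}$-component of a configuration node with $\pi=1-b$ consists of that node and its successor configurations. The other clauses hold by construction.
\end{proof}

Without negative introspection, knowledge is passed only forwards, and this encoding fails. But a formula $E_H\psi$ can still act as a timer, and $k$ timers of duration $k$ can store $k\log k$ bits.

\begin{proposition}
From a machine with $O(k)$ states and $k\log k$ cells, where $k\ge2$ is a power of 2, we can compute in polynomial time a formula of length $O(k)$, without $C_G$, that is satisfiable in $\Mrt$ iff there is an accepting set.
\end{proposition}

\begin{proof}
A \emph{timed system} has a set $V$ of Boolean variables, including pairs $(y_j,z_j)$, a duration $\lambda\ge1$, an initial condition $\iota$ on $V$, and a condition $\Delta$ on $V$ and two copies $V_0,V_1$ of $V$. A \emph{run} assigns values to $V$ at each node of the infinite binary tree so that
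\begin{itemize}
\item the root satisfies $\iota$, and each node together with its two children satisfies $\Delta$;
\item if $z_j$ is true at a node, then $y_j$ is false there and at all descendants fewer than $\lambda$ levels below.
\end{itemize}

\emph{From timed systems to formulas.} Let $H=\{0,\dots,\lambda-1\}$ and $F_{t,b}=(H-\{t\})\cup\{*,\dagger_b\}$. Take fresh propositions $\pi$, $\delta$, and $c_t$ for $t$ modulo $\lambda$. Let $\Theta$ be the conjunction of $\Delta$ and, for all $j$, $t$, $v\in V$, and $a,b,x\in\{0,1\}$,
\begin{gather*}
z_j\imp E_H\neg y_j,\\
c_t\wedge[\pi=b]\imp\hD_{F_{t,b}}\bigl(c_{t+1}\wedge[\pi=1-b]\wedge[\delta=a]\bigr),\\
[\pi=b]\wedge[v_a=x]\imp K_{\dagger_b}\bigl([\pi=1-b]\wedge[\delta=a]\imp[v=x]\bigr).
\end{gather*}
Then $\iota\wedge c_0\wedge K_*\Theta$ is satisfiable in $\Mrt$ iff there is a run. Given a model, use the second line to choose children. The third line gives them the values in $V_0$ and $V_1$. Fewer than $\lambda$ consecutive labels have a common member in $H$, so the first line enforces the timers.

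Given a run, label the edges leaving depth $d$ by $F_{d\bmod\lambda,\,d\bmod2}$, and use the relations $\K^\T_i$ of $\Mrt$. Let $c_t$ and $\pi$ record the depth modulo $\lambda$ and 2, and let $\delta$ distinguish the two children. Then $E_H$ ranges exactly over a node and its descendants fewer than $\lambda$ levels below. At a node of parity $b$, $K_{\dagger_b}$ ranges over the node and its children. So the formula holds. Its length is linear in $|V|$, $\lambda$, and the circuit sizes of $\iota$ and $\Delta$.

\emph{From machines to timed systems.} Cut the tape into $k$ segments, each holding a number less than $k$. Divide the levels of the tree into \emph{rounds} of length $k$, using a binary clock. Give each segment two variables $y_j$, its \emph{events}, and require each event to occur exactly once per round on each branch. A segment \emph{displays} $u$ in a round if its events occur at clock times $u$ and $k-1-u$, respectively. Set $\lambda=k-1$. An occurrence of $y_j$ is \emph{protected} if $z_j$ is made true at both children. This says precisely that in the next round the event does not occur at an earlier clock time.

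A machine step takes two rounds. During them, registers hold the state, the head position, and a guess $u$ for the contents of the scanned segment. These determine its new contents $u'$. We impose the following rules.
\begin{itemize}
\item The scanned segment displays $u$ in the first round of the step and $u'$ in the second.
\item All occurrences are protected, except those of the scanned segment in the first round of the step.
\item At the end of the step, the two children receive the new head position and fresh guesses. They receive the two successor states if the state is universal, and the same freely chosen successor state if it is existential.
\item Rejecting states are forbidden. The root has the initial state and head position, and in the very first round every segment displays $k-1$.
\end{itemize}
These rules have circuits of size $O(k)$. Each event needs one flag, recording whether it has occurred in this round, and a constant number of gates. The transition table and a decoder for the scanned segment take $O(k)$ gates. All remaining operations are on registers of $O(\log k)$ bits.

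An accepting set gives a run in which every segment always displays its true contents. Conversely, in any run all guesses are correct. To see this, follow a segment along a branch from the last round in which it was written, or from the very first round, until it is next read. Its occurrences are protected, so neither clock time decreases. Their sum is $k-1$ at both ends, so neither has changed. Hence the configurations in the run form an accepting set.
\end{proof}

\subsection{The cost of the oracle queries}

We now prove Theorem~\ref{tight}. Let $\phi\in\LC$, and let the class be $\Mrt$, $\Mrst$, or $\Melt$. For $G\in S\subseteq\J$, put
\[
L(G,S)=G-\bigcup(\J-S)=\{i\in G:\tau(i)\subseteq S\},\qquad L^-(G,S)=L(G,S)-A_S .
\]
Call a set of agents \emph{thin} if it has at most $2n$ members and, in the case of $\Mrt$, no two of them have the same type. The improvement over \cite{HS} comes from the following lemma. It lets us stop exploring a group once we have found enough agents of smaller types in total, even if each of those types has few agents.

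\begin{lemma}\label{thin}
Suppose that $L(G,S)\subseteq\B$ whenever $L(G,S)\cap\B$ is thin. In the case of $\Melt$, suppose also that A1 holds. Then $\phi$ is satisfiable iff it is satisfiable over $\B$.
\end{lemma}

\begin{proof}
First assume that every $L(G,S)$ is included in $\B$ or has more than $2n$ members in $\B$. For $\Mrst$ and $\Melt$ this is just the hypothesis. Every $G\in\J$ meets $\B$. A model over $\B$ extends to $\A$ by giving the other agents the identity relation in the reflexive classes, and by copying relations according to A1 in $\Melt$.

Conversely, take a model over $\A$ and fix a best witness for each demand at each state. Let $I(s)$ be the set of at most $n$ agents chosen at $s$. Build a tableau over $\B$ from the top down. At each node, a demand with group $G$ and witness $(i,t)$ gets a child with state $t$. First treat the demands with $i\in\B$, using the label $\{i\}$. For each remaining demand, $L(G,\tau(i))$ has more than $2n$ members in $\B$. Use as its label a \emph{substitute} $j$ from among them that is not in $I(t)$ and is not on any edge already incident with the node. This excludes at most $n+1+(n-1)$ agents. Finally, for $\Melt$, add a $j$-edge to some $\K_j$-successor for each $j\in\B$ that is not yet on an edge incident with the node.

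An edge with a substitute $j$ is the only edge in its $j$-component, and it maps into $\K_i$ with $\tau(j)\subseteq\tau(i)$. Every other $j$-component maps into $\K_j$. Folding gives T1, which for $\LC$ includes T2. Conditions T3 and T4 hold by construction.

For $\Mrt$ in general, add $2n+1$ new agents of each type that occurs twice in $\B$ to both $\A$ and $\B$, obtaining $\A^+$ and $\B^+$. The case already proved applies to $\B^+\subseteq\A^+$. Moreover, $\A$ is 2-adequate in $\A^+$, and $\B$ is 2-adequate in $\B^+$. Now apply Proposition~\ref{adequate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tight}]
\emph{From the set questions to satisfiability.} We construct $\B$ as in Lemma~\ref{thin}, treating the nonempty $S\subseteq\J$ in order of size. If $L^-(G,S)\cap\B$ is not thin for any $G\in S$, we add no agent of type $S$, and the required condition holds vacuously.

Otherwise, choose $G$ for which it is thin. The set $L^-(G,S)$ is the union of the sets $L(G,T)$ with $G\in T\subsetneq S$, so by induction it is included in $\B$. We therefore know its size $r\le2n$. For $\Mrst$ and $\Melt$, the Card questions about $L(G,S)$ with $r\le m\le r+2n$ determine $\min(|A_S|,2n+1)$. For $\Mrt$, the Sep questions about $L(G,S)$ with separating family $\J$ and $m=r,r+1$ determine $\min(|A_S|,2)$. Add that many agents of type $S$.

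Now suppose $L(G',S)\cap\B$ is thin for some $G'\in S$. Then $L^-(G',S)\subseteq\B$ as before. Also $A_S\cap\B$ is thin, so we have added all of $A_S$. Thus the condition holds for $S$. For $\Melt$, we finish by using Int to secure A1, as in Lemma~\ref{compute}.

This takes time $2^{O(n)}$. Each Card question involves at most $n$ groups and has $m\le4n$. We now have an explicit set $\B$ of size $2^{O(n)}$, and we apply HS1 to it. Its queries can be evaluated directly, so the total time is still $2^{O(n)}$.

\emph{From satisfiability to the set questions.} For Card and Int, this is HS2. Given an instance of Sep, let $\J$ now be the set of groups it mentions, let $k=|\J|$, and put $G=G_0$. We determine $\min(|A_S|,2)$, in order of the size of $S$, for all $S$ that contain $G$ and none of the subtracted groups. We answer no as soon as some $A_S$ has two members or more than $m$ agents have been found, and yes otherwise.

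When we reach $S$, the set $L^-(G,S)$ consists of $r\le m$ agents $a_1,\dots,a_r$ with known distinct types $T_1,\dots,T_r$, listed in order of size. For $e\in\{1,2\}$, it suffices to give a formula of length $O(k+r)$ that is satisfiable in $\Mrt$ iff $|A_S|\ge e$.

Represent a set $x\subseteq\J$ by propositions $x_H$. Choose a decision tree with $r$ leaves that distinguishes $T_1,\dots,T_r$ by testing these propositions. For $l\le r$, let $\theta_l(x)$ say that $x\subseteq S$, that $|x|\le|T_l|$, and that the decision tree sends $x$ to the leaf of $T_l$. For $l>r$, let $\theta_l(x)$ say that $x\subseteq S$, and put $T_l=S$. Then $\theta_l(T_l)$ always holds. Moreover:
\begin{equation}\label{rank}
\text{if $l\le r$, $\theta_l(x)$, $i\in G$, and $\tau(i)\subseteq x$, then $i\in\{a_1,\dots,a_l\}$.}
\end{equation}
Indeed, $|x|<|S|$, so $i=a_h$ for some $h\le r$. If $h>l$, the size bound forces $x=T_h$, which goes to the wrong leaf. All the $\theta_l$ together have a circuit of size $O(k+r)$, since all thresholds of $k$ bits can be computed with $O(k)$ gates \cite{MP}.

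Let $\Theta$ define these gates, say that exactly one of $d_0,d_1,d_2$ holds, and include the following, for $1\le l\le r+e$ and $c$ modulo 3:
\begin{gather*}
p_l\imp\theta_l\wedge q_{l-1},\qquad q_l\imp q_{l-1},\qquad
d_c\wedge q_l\imp\neg E_G\neg(d_{c+1}\wedge p_l),\\
d_c\imp E_G\neg d_{c+2}\wedge\bigwedge_{H\in\J}E_H(d_{c+1}\imp x_H).
\end{gather*}
Our formula is $q_{r+e}\wedge E_G^{r+e}\Theta$, where the exponent denotes iteration.

If $|A_S|\ge e$, choose distinct $a_{r+1},\dots,a_{r+e}\in A_S$. Take the tree of strictly decreasing sequences from $\{1,\dots,r+e\}$. A sequence ending in $l$ is entered by an edge labelled $\{a_l\}$. It has $x=T_l$, and satisfies just $p_l$ and the $q_h$ with $h<l$ among the $p$'s and $q$'s. The root satisfies all the $q_h$ and no $p_l$. Let $d_c$ record the depth modulo 3. Consecutive edges have different labels, so $\K^\T_i$ consists only of loops and $i$-edges. Hence $\Theta$ holds everywhere.

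If $|A_S|<e$, write $L(G,S)=\{a_1,\dots,a_{r'}\}$, where $r'<r+e$. We show by induction on $l\ge1$ that if a state $u$ satisfies $d_c\wedge q_l\wedge E_G^l\Theta$, then $l\le r'$ and $u$ has an $a_l$-successor satisfying $d_{c+1}$. For some $i\in G$, the state $u$ has an $i$-successor $t$ satisfying $d_{c+1}\wedge p_l$. The last clause of $\Theta$ gives $\tau(i)\subseteq x$ at $t$. So $i=a_h$ for some $h\le\min(l,r')$, using (\ref{rank}) if $l\le r$, and $r'\le r+1$ otherwise. If $h<l$, the induction hypothesis gives $t$ an $a_h$-successor satisfying $d_{c+2}$. By transitivity, this contradicts $E_G\neg d_{c+2}$ at $u$. So $h=l$, which completes the induction. Taking $l=r+e$ shows that the formula is unsatisfiable.
\end{proof}

\begin{remark}
For $\Mrt$, short queries to $O_1$ about the groups in the formula cannot replace Sep. Let $G$ be the disjoint union of $X_1,\dots,X_k$, where $X_1,\dots,X_{k-1}$ are singletons and $|X_k|$ is 1 or 2. For $l<k$, let $H_l=X_{l+1}\cup\dots\cup X_k\cup P_l$, where the $P_l$ are disjoint infinite sets outside $G$. The construction above gives a formula of length $O(k)$ that is satisfiable iff $|X_k|=2$.

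An $O_1$ query built from these groups distinguishes the two cases only if it contains a description of $X_k$. A description of $X_l$ must start with $G$, and cannot subtract any of $G,H_1,\dots,H_{l-1}$. So it must subtract descriptions of each of $X_1,\dots,X_{l-1}$. By induction, its length is at least $2^{l-1}$.
\end{remark}

\section{Conclusions}

The completeness and decidability theorems of Halpern and Shore survive the addition of distributed knowledge, for arbitrary groups. Their uniform exponential bound does not. It splits into three bounds, each optimal up to the constant in the exponent. Two limits of our results suggest further work.
\begin{itemize}
\item Theorem~\ref{lower} concerns one family of groups, and other families are easier. For example, if any $n$ groups give rise to only polynomially many types, our algorithm for $\Mrst$ and $\Melt$ runs in time $2^{n^{O(1)}}$. We have not classified the families for which the doubly exponential bound is needed.
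\item Theorem~\ref{tight} concerns $\LC$. For $\LCD$ we have shown which oracles are necessary and sufficient, but in the transitive classes our algorithms use nested descriptions. We have not determined how short these queries can be made.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BCR} M.~B\'ilkov\'a, Z.~Christoff, and O.~Roy. Revisiting epistemic logic with names. In \emph{Proc.\ TARK}, 2021. arXiv:2106.11493.
\bibitem{CKS} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{Journal of the ACM}, 28(1):114--133, 1981.
\bibitem{FHMV} R.~Fagin, J.~Y. Halpern, Y.~Moses, and M.~Y. Vardi. \emph{Reasoning about Knowledge}. MIT Press, 1995.
\bibitem{FHV} R.~Fagin, J.~Y. Halpern, and M.~Y. Vardi. What can machines know? On the properties of knowledge in distributed systems. \emph{Journal of the ACM}, 39(2):328--376, 1992.
\bibitem{GK} B.~Glimm and Y.~Kazakov. Role conjunctions in expressive description logics. In \emph{Proc.\ LPAR}, LNCS 5330, pages 391--405, 2008.
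\bibitem{HM} J.~Y. Halpern and Y.~Moses. A guide to completeness and complexity for modal logics of knowledge and belief. \emph{Artificial Intelligence}, 54:319--379, 1992.
\bibitem{HS} J.~Y. Halpern and R.~A. Shore. Reasoning about common knowledge with infinitely many agents. \emph{Information and Computation}, 191(1):1--40, 2004. arXiv:cs/9909014.
\bibitem{HuS} M.~Humml and L.~Schr\"oder. Common knowledge of abstract groups. In \emph{Proc.\ AAAI}, 2023. arXiv:2211.16284.
\bibitem{MP} D.~E. Muller and F.~P. Preparata. Bounds to complexities of networks for sorting and for switching. \emph{Journal of the ACM}, 22(2):195--201, 1975.
\bibitem{Pr} V.~R. Pratt. Models of program logics. In \emph{Proc.\ FOCS}, pages 115--122, 1979.
\bibitem{Val} F.~Valencia. Semantic structures for spatially-distributed multi-agent systems. arXiv:1908.08634, 2019.
\bibitem{WA} Y.~N. W\'ang and T.~{\AA}gotnes. Simpler completeness proofs for modal logics with intersection. arXiv:2004.02120, 2020.
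\end{thebibliography}

\end{document}
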